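\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{aspt}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Vhatbar}{\overline{\widehat{V}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Leb}{Leb}

\title{Stability and ergodicity of ensemble based Kalman filters without controllability}
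\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tong, Majda and Kelly proved that the ensemble Kalman filter and two of its square root variants, run with any fixed ensemble size on a dissipative model, are geometrically ergodic when the system noise is nondegenerate and a strong Lyapunov function exists. Their proof shows that the analysis map has an invertible Jacobian at a suitable point, which for the ensemble adjustment Kalman filter (EAKF) takes a long perturbation analysis of eigenvectors. We give a short proof that treats all three filters together and uses no formula for the analysis map. The forecast already satisfies a minorization condition, and the analysis step preserves it because that step does not depend on the previous state. Ergodicity therefore holds for every measurable version of the EAKF, where it was known for one specially constructed version. We also derive the accompanying time uniform energy bounds from a single convexity inequality. The paper is self-contained.
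\end{abstract}

\section{Introduction}
Data assimilation estimates the state of a dynamical system from a forecast model and a stream of noisy observations. For large nonlinear models the standard tools are the ensemble Kalman filter (EnKF) \cite{Eve03} and the ensemble square root filters (ESRF), notably the ensemble transform Kalman filter (ETKF) \cite{BEM01} and the ensemble adjustment Kalman filter (EAKF) \cite{And01}. Each tracks a signal $U_n$ with $K$ particles $V_n^{(1)},\dots,V_n^{(K)}$. A forecast step moves the particles with the model, and an analysis step corrects them with the newest observation.

In applications $K$ is small and the filter runs for a long time. This leads to two questions about a fixed ensemble size.
\begin{enumerate}
\item Is the energy of the ensemble bounded uniformly in time?
\item Does the joint law of signal and ensemble converge exponentially fast to a unique equilibrium?
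\end{enumerate}
Kelly, Law and Stuart \cite{KLS14} proved well-posedness of the EnKF, with bounds that may grow in time. Tong, Majda and Kelly \cite{TMK} answered the first question under an observable energy criterion. They answered the second assuming a strong Lyapunov function and nondegenerate system noise. Dissipativity of the model alone does not prevent divergence of the filter \cite{KMT15}.

Most of the work in \cite{TMK} goes into the minorization condition needed for the second question. It is obtained by a controllability argument: the analysis map is shown to be $C^1$ with nonsingular Jacobian near a chosen point, and a density is carried through it by a change of variables. Each filter needs its own computation. For the EAKF this involves a special ensemble with simple nonzero spectrum, differentiable choices of eigenvectors, and a nine step study of the Jacobian \cite[Lemmas 5.9--5.11 and Appendix D]{TMK}. The result covers one version of the EAKF, and general versions are left open. The controllability argument is used again for adaptively inflated filters in \cite{TMKb}. Later long-time results with finitely many particles treat, among other settings, linear Gaussian models \cite{DH,DNR} and optimal particle filters \cite{KS}. We know of no earlier proof of the ergodicity theorems of \cite{TMK} that avoids controllability.

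Our proof rests on the fact that a minorizing measure need not have a density. Started anywhere in a bounded set, the signal and the forecast ensemble have a joint law that dominates a fixed multiple of one fixed probability measure. The analysis step applies the same random map to this forecast whatever the starting point was. The image of the fixed measure under that map therefore minorizes the whole transition, with the same constant. This is the entire argument for Theorem \ref{thm:main}, which contains Theorems 5.5, 5.6 and 5.8 of \cite{TMK} and applies to any measurable analysis map.

The principle that a minorization of the first stage of a transition passes to the full transition is familiar from Gibbs samplers; see Rosenthal \cite{Ros95} and the related de-initializing processes of Roberts and Rosenthal \cite{RR01}. Our contribution is to notice that it replaces the controllability analysis of ensemble filters. The Markov chain formulation, the hypotheses, the form of the Lyapunov function and the use of Harris' theorem all come from \cite{TMK}.

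Section \ref{sec:setup} defines the model and the filters. Section \ref{sec:energy} proves the energy bounds \cite[Theorems 3.2 and 3.3]{TMK} in one computation. Section \ref{sec:ergo} proves geometric ergodicity, and Section \ref{sec:conclude} discusses the scope of the argument. The appendices contain two elementary facts about square root filters and a known short proof of Harris' theorem.

\section{Model setup and basic concepts}\label{sec:setup}

\subsection{Signal and observations}
The signal $U_n\in\reals^d$ and the observation $Z_n\in\reals^q$ satisfy
\[
U_n=\Psi_h(U_{n-1})+\zeta_n,\qquad Z_n=HU_n+\xi_n .
\]
Given the past, $\zeta_n$ has mean zero, covariance $R_h(U_{n-1})$, and a law that depends only on $U_{n-1}$. So the signal is a Markov chain, and we write $p(u,\cdot)$ for its transition kernel. The matrix $H$ is $q\times d$. The noises $\xi_n$ are i.i.d., independent of the signal, with mean zero and covariance $I_q$.

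Fix $K\ge2$. The \emph{signal-ensemble process} is
\[
X_n=(U_n,V_n^{(1)},\dots,V_n^{(K)})\in\CX:=(\reals^d)^{K+1}.
\]
Its natural filtration is $\CF_n$, and $\BE_n=\BE(\,\cdot\mid\CF_n)$. All the filters share the same forecast step, in which each member $V_{n-1}^{(k)}$ is moved to $\Vhat_n^{(k)}$ by an independent run of the model. That is, given $\CF_{n-1}$, the vector $Y_n=(U_n,\Vhat_n^{(1)},\dots,\Vhat_n^{(K)})$ has law $\Phi(X_{n-1},\cdot)$, where
\begin{equation}\label{eq:forecast}
\Phi(x,\cdot)=p(x_0,\cdot)\otimes\dots\otimes p(x_K,\cdot),\qquad x=(x_0,\dots,x_K).
\end{equation}
Let $\Vhatbar_n$ be the average of the $\Vhat_n^{(k)}$, let $\Shat_n$ be the $d\times K$ matrix with columns $\Vhat_n^{(k)}-\Vhatbar_n$, and let $\Chat_n=(K-1)^{-1}\Shat_n\Shat_n^T$.

\subsection{The EnKF}
For a symmetric positive semidefinite matrix $C$, denote the Kalman updates of a state and of a covariance by
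\begin{align*}
\CK_C(v,z)&=v-CH^T(I+HCH^T)^{-1}(Hv-z),\\
C^+&=C-CH^T(I+HCH^T)^{-1}HC .
\end{align*}
The EnKF draws independent copies $\xi_n^{(1)},\dots,\xi_n^{(K)}$ of $\xi_n$ and sets
\[
V_n^{(k)}=\CK_{\Chat_n}(\Vhat_n^{(k)},Z_n+\xi_n^{(k)}).
\]

\subsection{Square root filters}
An ESRF updates the mean to $\Vbar_n=\CK_{\Chat_n}(\Vhatbar_n,Z_n)$. It obtains $V_n^{(k)}$ by adding to $\Vbar_n$ the $k$-th column of a spread matrix $S_n$ such that
\begin{equation}\label{eq:spread}
S_n\vec1=0,\qquad C_n:=(K-1)^{-1}S_nS_n^T=\Chat_n^+ ,
\end{equation}
where $\vec 1=(1,\dots,1)^T$. We recall the two choices studied in \cite{TMK}, omitting the index $n$. The ETKF takes
\begin{equation}\label{eq:etkf}
S=\Shat\,\bigl(I+(K-1)^{-1}\Shat^TH^TH\Shat\bigr)^{-1/2}.
\end{equation}
The EAKF computes a reduced singular value decomposition and an orthogonal diagonalization,
\[
\Shat=Q_1\Lambda_1R_1,\qquad (K-1)^{-1}\Lambda_1Q_1^TH^THQ_1\Lambda_1=G_1^TD_1G_1 .
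\]
Here $\Lambda_1$ and $D_1$ are diagonal of size $\rank\Shat$ with nonincreasing entries, and $Q_1^TQ_1=R_1R_1^T=I$. It then takes
\begin{equation}\label{eq:eakf}
S=Q_1\Lambda_1G_1^T(I+D_1)^{-1/2}R_1,
\end{equation}
with $S=0$ if $\Shat=0$; see also \cite{Gro20}. The decompositions are not unique. A \emph{version} of the EAKF is any choice of them for which $S$ is a Borel function of $Y_n$ and $Z_n$. Appendix \ref{app:elem} checks that versions exist and that both filters satisfy \eqref{eq:spread}.

\subsection{General analysis steps and covariance inflation}
Put $\omega_n=(\xi_n,\xi_n^{(1)},\dots,\xi_n^{(K)})$. As usual this noise is drawn afresh at each step: it is independent of $(\CF_{n-1},Y_n)$, and its law does not depend on $n$. Since $Z_n=HU_n+\xi_n$, the EnKF, the ETKF and every version of the EAKF have the form
\begin{equation}\label{eq:analysis}
X_n=\Gamma(Y_n,\omega_n)\qquad\text{for a fixed Borel map }\Gamma .
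\end{equation}
This form persists if $\Chat_n$ is inflated, for instance to $(1+\lambda)\Chat_n$ or, in the EnKF, to $\Chat_n+\lambda I$. The parameter $\lambda\ge0$ may be any Borel function of the current forecast and observations. By \eqref{eq:forecast} and \eqref{eq:analysis}, $X_n$ is a Markov chain with kernel
\begin{equation}\label{eq:kernel}
P(x,A)=\int\BP\bigl(\Gamma(y,\omega_1)\in A\bigr)\,\Phi(x,dy).
\end{equation}

\subsection{Lyapunov functions}
We write $\mu(f)=\int f\,d\mu$ and $Pf(x)=\int f(x')P(x,dx')$, and $\mu P^n$ is the law at time $n$ of the chain started from $\mu$. A measurable function $\CE\ge0$ with finite values is a \emph{Lyapunov function} for $P$ if
\begin{equation}\label{eq:drift}
P\CE\le(1-\beta)\CE+b\qquad\text{for some }\beta\in(0,1),\ b>0 .
\end{equation}
It is \emph{strong} if its sublevel sets are compact. Iterating \eqref{eq:drift} gives the time uniform bound
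\begin{equation}\label{eq:uniform}
\BE\,\CE(X_n)\le(1-\beta)^n\,\BE\,\CE(X_0)+b/\beta .
\end{equation}
The basic dissipation hypothesis of \cite{TMK} says that $|u|^2$ is a Lyapunov function for the signal.

\begin{aspt}[Kinetic energy principle]\label{as:kinetic}
For some $\beta_h\in(0,1)$ and $K_h>0$, and all $u\in\reals^d$,
\[
|\Psi_h(u)|^2+\tr R_h(u)\le(1-\beta_h)|u|^2+K_h .
\]
\end{aspt}
We will need only its consequence that $\Psi_h$ is bounded on bounded sets.

\section{Bounds on the observable energy}\label{sec:energy}
Lyapunov functions for the filters come from the following condition, introduced in \cite{TMK}.

\begin{aspt}[Observable energy criterion]\label{as:obs}
For some $\beta_h\in(0,1)$ and $K_h>0$, and all $u\in\reals^d$,
\[
\int|Hv|^2p(u,dv)=|H\Psi_h(u)|^2+\tr(HR_h(u)H^T)\le(1-\beta_h)|Hu|^2+K_h .
\]
\end{aspt}

The analysis step is controlled by a deterministic lemma. The two identities in its proof appear in \cite{TMK}. Using convexity in place of Young's inequality lets us treat all the filters at once.

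\begin{lem}\label{lem:convex}
For every symmetric positive semidefinite $C$ and all $v\in\reals^d$, $z\in\reals^q$,
\[
|H\CK_C(v,z)|^2\le|Hv|^2+|z|^2,\qquad 0\preceq HC^+H^T\preceq I_q .
\]
\end{lem}
\begin{proof}
Let $B=HCH^T$. The matrix $W=B(I+B)^{-1}$ is symmetric with eigenvalues in $[0,1]$, and
\[
H\CK_C(v,z)=(I-W)Hv+Wz,\qquad HC^+H^T=B-WB=W .
\]
In an orthonormal eigenbasis of $W$, each coordinate of $H\CK_C(v,z)$ is a convex combination of the corresponding coordinates of $Hv$ and $z$. Its square is therefore at most the sum of their squares.
\end{proof}

\begin{thm}\label{thm:energy}
Let Assumption \ref{as:obs} hold, and put $M=2/\beta_h$ and $D=(M+2)K_h+2q$.
\begin{enumerate}
\item For the EnKF, each $k$ and each $n\ge1$,
\[
\BE_{n-1}\bigl(|HV_n^{(k)}|^2+M|HU_n|^2\bigr)\le(1-\tfrac12\beta_h)\bigl(|HV_{n-1}^{(k)}|^2+M|HU_{n-1}|^2\bigr)+D .
\]
\item For an ESRF, $HC_nH^T\preceq I_q$ for $n\ge1$, and for $n\ge2$
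\[
\BE_{n-1}\bigl(|H\Vbar_n|^2+M|HU_n|^2\bigr)\le(1-\tfrac12\beta_h)\bigl(|H\Vbar_{n-1}|^2+M|HU_{n-1}|^2\bigr)+D+q .
\]
\item For both, $\CE(x)=KM|Hx_0|^2+\sum_{k=1}^K|Hx_k|^2$ is a Lyapunov function, with $\beta=\frac12\beta_h$ and $b=KD$.
\item If $\rank H=d$, then $\CE$ is strong, and $\sup_n\BE|X_n|^2<\infty$ whenever $\BE|X_0|^2<\infty$.
\end{enumerate}
The same estimates hold if the analysis step uses any positive semidefinite matrix in place of $\Chat_n$.
\end{thm}

\begin{proof}
For the EnKF, fix $k$ and put $e(V)=|HV^{(k)}|^2$ and $\rho_n=|Z_n+\xi_n^{(k)}|^2$. For an ESRF, put $e(V)=K^{-1}\sum_k|HV^{(k)}|^2$ and $\rho_n=|Z_n|^2+q$. In both cases
\begin{equation}\label{eq:step}
e(V_n)\le e(\Vhat_n)+\rho_n,\qquad \BE_{n-1}\rho_n=\BE_{n-1}|HU_n|^2+2q .
\end{equation}
The equality follows from the independence of the noises. For the EnKF the inequality is Lemma \ref{lem:convex}. For an ESRF, \eqref{eq:spread} and the lemma give $HC_nH^T\preceq I_q$, so
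\begin{equation}\label{eq:meanspread}
e(V_n)-|H\Vbar_n|^2=\tfrac{K-1}{K}\tr(HC_nH^T)\in[0,q],\qquad n\ge1 .
\end{equation}
The lemma and Jensen's inequality also give $|H\Vbar_n|^2\le|H\Vhatbar_n|^2+|Z_n|^2\le e(\Vhat_n)+|Z_n|^2$, and \eqref{eq:step} follows.

Now apply Assumption \ref{as:obs} to the signal and to each forecast member:
\begin{align*}
\BE_{n-1}\bigl(e(V_n)+M|HU_n|^2\bigr)
&\le\BE_{n-1}\bigl(e(\Vhat_n)+(M+1)|HU_n|^2\bigr)+2q\\
&\le(1-\beta_h)\bigl(e(V_{n-1})+(M+1)|HU_{n-1}|^2\bigr)+D\\
&\le(1-\tfrac12\beta_h)\bigl(e(V_{n-1})+M|HU_{n-1}|^2\bigr)+D .
\end{align*}
The last line uses $(1-\beta_h)(M+1)\le M-1=(1-\frac12\beta_h)M$. This is (i), and with \eqref{eq:meanspread} at times $n$ and $n-1$ it gives (ii). Summing over $k$ for the EnKF, or multiplying by $K$ for an ESRF, gives (iii). If $\rank H=d$, then $\CE$ is a positive definite quadratic form, and (iv) follows from \eqref{eq:uniform}. The matrix $\Chat_n$ entered only through Lemma \ref{lem:convex}, which proves the last claim.
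\end{proof}

\section{Geometric ergodicity of the filters}\label{sec:ergo}
We use Harris' theorem \cite{MT93,HM11} in the form below, which is proved in Appendix \ref{app:harris}. It asks nothing of the measure $\nu$ except that it has mass one.

\begin{thm}[Harris]\label{thm:harris}
Let a Markov kernel $P$ have a Lyapunov function $\CE$, with constants $\beta,b$ as in \eqref{eq:drift}. Suppose that for some $\varepsilon>0$ and some probability measure $\nu$,
\begin{equation}\label{eq:minor}
P(x,\cdot)\ge\varepsilon\nu\qquad\text{whenever }\CE(x)\le8b/\beta .
\end{equation}
Then $P$ has a unique invariant probability measure $\pi$. Moreover, with $r=1-\frac12\min\{\varepsilon,\beta\}$, there is a constant $\kappa$ such that
\begin{equation}\label{eq:geo}
\|\mu P^n-\pi\|_{TV}\le\kappa r^n\bigl(1+\mu(\CE)\bigr)
\end{equation}
for every probability measure $\mu$ and every $n\ge0$.
\end{thm}

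A chain that satisfies this conclusion for some $r\in(0,1)$ is called \emph{geometrically ergodic}. This is the conclusion obtained in \cite{TMK} through Theorem 5.1 there. Our hypotheses are Assumptions 5.2 and 5.3 of that paper.

\begin{aspt}[Strong Lyapunov function]\label{as:lyap}
The signal-ensemble process has a strong Lyapunov function $\CE$.
\end{aspt}

\begin{aspt}[Nondegenerate system noise]\label{as:noise}
For all $M_1,M_2>0$ there is an $\alpha>0$ such that
\[
\BP(\zeta_n\in A\mid U_{n-1}=u)\ge\alpha\Leb(A)
\]
whenever $|u|\le M_1$ and $A$ is a Borel subset of $\{v\in\reals^d:|v|\le M_2\}$.
\end{aspt}

\subsection{Ergodicity for an arbitrary analysis step}

\begin{thm}\label{thm:main}
Consider the EnKF, the ETKF, any version of the EAKF, or any other filter of the form \eqref{eq:forecast}, \eqref{eq:analysis}. Suppose that $\Psi_h$ is bounded on bounded sets, as it is under Assumption \ref{as:kinetic}, and that Assumptions \ref{as:lyap} and \ref{as:noise} hold. Then the signal-ensemble process is geometrically ergodic.
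\end{thm}

\begin{proof}
We verify \eqref{eq:minor}. The set $\mathcal C=\{\CE\le8b/\beta\}$ is compact, so there is an $M_1>0$ with $|x_k|\le M_1$ for all $x\in\mathcal C$ and $0\le k\le K$. Put $M_2=1+\sup_{|u|\le M_1}|\Psi_h(u)|$ and take $\alpha$ from Assumption \ref{as:noise}.

Let $B$ be the unit ball of $\reals^d$. If $|u|\le M_1$ and $A\subset B$ is Borel, then $A-\Psi_h(u)$ lies in the ball of radius $M_2$, and so
\[
p(u,A)=\BP\bigl(\zeta_n\in A-\Psi_h(u)\mid U_{n-1}=u\bigr)\ge\alpha\Leb(A).
\]
Writing $m$ for the uniform law on $B$ and $\delta=\alpha\Leb(B)$, we have shown that
\begin{equation}\label{eq:signalminor}
p(u,\cdot)\ge\delta m\qquad\text{for }|u|\le M_1 .
\end{equation}
Taking products in \eqref{eq:forecast} gives $\Phi(x,\cdot)\ge\delta^{K+1}m^{\otimes(K+1)}$ for $x\in\mathcal C$. The integrand in \eqref{eq:kernel} is nonnegative and does not depend on $x$. Hence, for all $x\in\mathcal C$ and all Borel sets $A\subset\CX$,
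\begin{equation}\label{eq:push}
P(x,A)\ge\delta^{K+1}\int\BP\bigl(\Gamma(y,\omega_1)\in A\bigr)\,m^{\otimes(K+1)}(dy)=:\delta^{K+1}\nu(A).
\end{equation}
Here $\nu$ is a probability measure, namely the law of $\Gamma(Y,\omega_1)$ when $Y$ is uniform on $B^{K+1}$ and independent of $\omega_1$. So Theorem \ref{thm:harris} applies with $\varepsilon=\delta^{K+1}$.
\end{proof}

\begin{rem}
The step \eqref{eq:push} uses only that an inequality between measures survives composition with a fixed kernel or map. It applies equally in the setting of \cite[Lemma 5.4]{TMK}, where forecast and observations are described by their joint law. The first hypothesis of that lemma, a common lower bound on the joint density near one point, already gives a minorization. The second hypothesis, on the Jacobian, adds that $\nu$ can be taken uniform on an open set. We do not prove this extra property, and the ergodicity theorems neither state nor need it.
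\end{rem}

\subsection{Full rank observations}
Together, the two theorems give a criterion that involves only the model.

\begin{cor}\label{cor:full}
Let $\rank H=d$ and let Assumptions \ref{as:obs} and \ref{as:noise} hold. Then the signal-ensemble processes of the EnKF, the ETKF and all versions of the EAKF are geometrically ergodic, with a common rate $r$.
\end{cor}
\begin{proof}
Since $H$ is injective, Assumption \ref{as:obs} shows that $\Psi_h$ is bounded on bounded sets. Theorem \ref{thm:energy} gives Assumption \ref{as:lyap} with the same $\CE$, $\beta$ and $b$ for all the filters. The proof of Theorem \ref{thm:main} then gives the same $\varepsilon$ for all of them.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclude}
Under nondegenerate system noise, geometric ergodicity of an ensemble filter reduces to the existence of a strong Lyapunov function. The minorization comes from the model, so the choice of square root, the signs of eigenvectors and discontinuous inflation rules do not affect it. In particular, the same proof applies to the adaptively inflated filters of \cite{TMKb}, with the Lyapunov functions constructed there. The observation noise needs no density. Nor does the system noise, provided that for each $M_1$ the bound \eqref{eq:signalminor} holds with some $\delta>0$ and some probability measure $m$.

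The argument does not construct a strong Lyapunov function when $\rank H<d$. Its constant $\delta^{K+1}$ decays exponentially with the ensemble size, so the rate is not meant as a practical estimate. Finally, as in \cite{TMK}, the convergence concerns the joint law of signal and ensemble, and does not measure how accurately the ensemble tracks the signal.

\appendix
\section{Elementary facts about the square root filters}\label{app:elem}
These two lemmas only confirm that the filters of Section \ref{sec:setup} are well defined.

\begin{lem}
The spreads \eqref{eq:etkf} and \eqref{eq:eakf} satisfy \eqref{eq:spread}.
\end{lem}
\begin{proof}
We have $\Shat\vec1=0$. So the second factor in \eqref{eq:etkf} fixes $\vec1$, and $R_1=\Lambda_1^{-1}Q_1^T\Shat$ annihilates it. In both cases $S\vec1=0$. Put $L=\Shat/\sqrt{K-1}$ for the ETKF and $L=Q_1\Lambda_1/\sqrt{K-1}$ for the EAKF. Then $LL^T=\Chat$, and the identity $(I+J^TJ)^{-1}=I-J^T(I+JJ^T)^{-1}J$ with $J=HL$ gives
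\[
(K-1)^{-1}SS^T=L(I+L^TH^THL)^{-1}L^T=\Chat^+ .\qedhere
\]
\end{proof}

\begin{lem}
The EAKF has a version.
\end{lem}
\begin{proof}
The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of a symmetric matrix $B$, listed with multiplicity, are continuous in $B$. We choose corresponding orthonormal eigenvectors $w_j$ as Borel functions of $B$, by induction. Given $w_1,\dots,w_{j-1}$, put
\[
N_j=(B-\lambda_jI)^2+\sum_{i<j}w_iw_i^T .
\]
The kernel of $N_j$ is the part of the $\lambda_j$-eigenspace orthogonal to the earlier $w_i$, and it is nonzero. The orthogonal projection onto it is $\lim_{t\to\infty}(I+tN_j)^{-1}$, which is Borel in $B$. Let $w_j$ be the first nonzero column of this projection, normalized.

On each Borel set where $\rank\Shat$ is constant, apply this rule to $\Shat\Shat^T$ to obtain $Q_1$ and $\Lambda_1^2$, and put $R_1=\Lambda_1^{-1}Q_1^T\Shat$. A second application gives $G_1$ and $D_1$. Then \eqref{eq:eakf} is Borel in $\Shat$.
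\end{proof}

\section{Proof of Harris' theorem}\label{app:harris}
This proof is not new. The weighted norm is that of Hairer and Mattingly \cite{HM11}, and the use of the two linear inequalities below follows Ca\~nizo and Mischler \cite[Section 3]{CM23}. For a signed measure $\sigma$ we take $\|\sigma\|_{TV}=|\sigma|(1)$.

\begin{proof}[Proof of Theorem \ref{thm:harris}]
Put $\mathcal C=\{\CE\le8b/\beta\}$, $a=\varepsilon/(2b)$ and $\|\sigma\|_a=|\sigma|(1)+a|\sigma|(\CE)$. Let $\sigma$ have total mass zero and $\|\sigma\|_a<\infty$. Since $|\sigma P|\le|\sigma|P$, \eqref{eq:drift} gives
\begin{equation}\label{eq:h1}
|\sigma P|(\CE)\le(1-\beta)|\sigma|(\CE)+b|\sigma|(1).
\end{equation}
By \eqref{eq:minor}, $P'(x,\cdot)=P(x,\cdot)-\varepsilon\mathbf 1_{\mathcal C}(x)\nu$ is a nonnegative kernel with mass $1-\varepsilon\mathbf 1_{\mathcal C}(x)$. As $\sigma(\mathcal C)=-\sigma(\mathcal C^c)$, we have $\sigma P=\sigma P'-\varepsilon\sigma(\mathcal C^c)\nu$. Therefore
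\begin{align}
|\sigma P|(1)&\le|\sigma|(1)-\varepsilon|\sigma|(\mathcal C)+\varepsilon|\sigma|(\mathcal C^c)
=(1-\varepsilon)|\sigma|(1)+2\varepsilon|\sigma|(\mathcal C^c)\notag\\
&\le(1-\varepsilon)|\sigma|(1)+\tfrac12a\beta\,|\sigma|(\CE),\label{eq:h2}
\end{align}
by Markov's inequality. Adding $a$ times \eqref{eq:h1} to \eqref{eq:h2} yields
\[
\|\sigma P\|_a\le(1-\tfrac12\varepsilon)|\sigma|(1)+(1-\tfrac12\beta)\,a|\sigma|(\CE)\le r\|\sigma\|_a .
\]

The map $\sigma\mapsto(1+a\CE)\sigma$ carries $\|\cdot\|_a$ to the total variation norm. So the probability measures with $\mu(\CE)<\infty$ form a nonempty complete metric space under $\|\cdot\|_a$. By \eqref{eq:drift}, $P$ maps this space into itself, and we have just shown that it is a contraction. Its fixed point $\pi$ satisfies
\[
\|\mu P^n-\pi\|_{TV}\le r^n\|\mu-\pi\|_a\le r^n\bigl(2+a\pi(\CE)+a\mu(\CE)\bigr).
\]
This proves \eqref{eq:geo}, which is trivial when $\mu(\CE)=\infty$. In particular $P^n(x,A)\to\pi(A)$ for all $x$ and $A$. If $\pi'$ is any invariant probability measure, dominated convergence gives $\pi'(A)=\int P^n(x,A)\,\pi'(dx)\to\pi(A)$, so $\pi'=\pi$.
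\end{proof}

\end{document}
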